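\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\ce{{\mathcal E}}
\def\pp{{\mathbb P}}
\def\at{{\rm at}}
\def\vz{\varphi}
\def\ez{\varepsilon}
\def\sz{\sigma}

\begin{document}

\title{\Large\bf Radial maximal function characterizations of Hardy spaces
on manifolds and the parabolic Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad
Let $M$ be a complete noncompact Riemannian manifold with a doubling measure.
No bound on its heat kernel is assumed. We prove that the radial maximal
function of the heat semigroup characterizes the atomic Hardy space
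$H^1_\at(M)$ of Coifman and Weiss if and only if $M$ satisfies a parabolic
Harnack inequality, whose space-time scaling may be non-Gaussian and may vary
from point to point. As a consequence, this characterization is stable under
quasi-isometries, implies the strong Liouville property, and extends by itself
to some $p<1$. When $M$ supports a scaled Poincar\'e inequality, we also show
that $H^p_\at(M)$ is characterized in this way exactly for
$p\in(1/(1+\theta(M)),1]$, where $\theta(M)$ is the H\"older exponent of the heat
kernel with respect to volume. This answers a question of Yang and Zhou.

\section{Introduction}

By a theorem of Fefferman and Stein \cite{fs}, an integrable function on
$\mathbb R^m$ belongs to the Hardy space $H^1$ precisely when its heat maximal
function is integrable. Both sides of this statement make sense in the following
setting.

\begin{defn}
Let $M$ be a complete connected noncompact Riemannian manifold, $d$ its geodesic
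distance and $\mu$ a measure with smooth positive density. Set
$V(x,r)\equiv\mu(B(x,r))$. We call $M$ a \emph{doubling manifold} if there are
constants $C_1\ge1$ and $n>0$ such that
\begin{equation}\label{1.1}
V(x,\lambda r)\le C_1\lambda^nV(x,r),\qquad x\in M,\ r>0,\ \lambda\ge1.
\end{equation}
\end{defn}

Such a manifold carries the atomic Hardy spaces $H^p_\at(M)$ of Coifman and Weiss
\cite{cw}, which depend only on the balls and the measure. It also carries the
nonnegative Laplace operator $\Delta$ on $L^2(\mu)$, the heat semigroup
$P_t\equiv e^{-t\Delta}$ with kernel $p_t(x,y)$, and the spaces $H^p_\Delta(M)$
defined by the radial maximal function
$$P^+f(x)\equiv\sup_{t>0}|P_tf(x)|.$$

Coifman and Weiss asked for radial maximal function characterizations of their
spaces. After the work of Uchiyama \cite{u}, these were obtained by Yang and Zhou
\cite{yz} on RD-spaces and by He et al.\ \cite{hhl} on all spaces of homogeneous
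type. In these results the kernel is assumed to satisfy size and H\"older
estimates. The heat kernel does so if the scaled Poincar\'e inequality
\begin{equation}\label{1.2}
\int_{B}|u-(u)_B|^2\,d\mu\le Cr^2\int_B|\nabla u|^2\,d\mu,\qquad B=B(x,r),
\end{equation}
holds, where $(u)_B$ is the mean of $u$ on $B$. Indeed, by Grigor'yan \cite{g} and
Saloff-Coste \cite{s}, it then has two-sided Gaussian bounds and is H\"older
continuous of some order $\alpha$. Under \eqref{1.2}, Yang and Zhou
\cite[Proposition 4.1]{yz} deduced that $H^p_\Delta(M)=H^p_\at(M)$ for
$p\in(n/(n+\alpha),1]$, extending results of Russ and of Auscher, McIntosh and Russ
\cite[Theorem 8.2]{amr}. Two questions remain; the second is posed in \cite{yz}.

\smallskip
{\it Question 1: On which doubling manifolds is $H^1_\Delta(M)=H^1_\at(M)$?}

{\it Question 2: Under \eqref{1.2}, for exactly which $p\le1$ is
$H^p_\Delta(M)=H^p_\at(M)$?}
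\smallskip

The related work known to us starts from heat kernel bounds or from a specific
geometry. Under Gaussian upper bounds, Song and Yan \cite{sy} described
$H^p_\Delta(M)$ by atoms adapted to $\Delta$. Dziuba\'nski and Preisner \cite{dp}
and Preisner, Sikora and Yan \cite{psy} obtained atoms that are orthogonal to a
harmonic function. For divergence form operators on $\mathbb R^m$, the link between
the range of $p$ and the regularity of the kernel is developed by Auscher and Egert
\cite{ae}. For some nondoubling manifolds, see \cite{mmvv,cly}.

In this paper we answer both questions. First, we show that
$H^1_\Delta(M)=H^1_\at(M)$ if and only if $M$ satisfies a parabolic Harnack
inequality; see Theorem \ref{t3.1}. The new implication is the necessity of the
Harnack inequality. The hypothesis contains no kernel estimate, no Sobolev
inequality and no relation between time and distance. Such a relation cannot be
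prescribed, since $P^+$ does not change when time is reparametrized at each point,
and so it has to be constructed. The proof rests on three observations.

(i) The entropy gained by the heat flow when time doubles is controlled by the
atomic norm of the increment of the solution. The maximal norm of this increment is
in turn controlled by the power $3/4$ of the entropy gains. Hence the gains are
bounded.

(ii) Once heat has left a ball, two large subsets of the ball cannot have been kept
apart, for otherwise the atom formed from them would have a large maximal function.
This is a weak Poincar\'e inequality whose constant is the escape time.

(iii) Hardy spaces only see averages over balls. Thin sets on which the diffusion
is abnormally slow or fast are excluded by two infinite descents, each of which
contradicts the smoothness of $M$.

The use of entropy goes back to Nash \cite{n}. We also use the theorem of Coifman
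and Rochberg \cite{cr}, Maz'ya's truncation method, and a construction of cutoff
functions due to Andres and Barlow \cite{ab}.

Secondly, we determine the exact range in Question 2; see Theorem \ref{t3.2}. It is
always open at its lower end, and it is governed by the regularity of the heat
kernel measured by volume instead of distance.

Section 2 contains the definitions and the known results that we use. The main
results are stated in Section 3, applied in Section 4 and proved in Section 5.

We end with some conventions. Functions are real-valued, and integrals without a
domain are taken over $M$ with respect to $\mu$. We write $A\ls B$ if $A\le CB$
with $C$ independent of the main parameters, and $A\sim B$ if $A\ls B\ls A$. For
$B=B(x,r)$, set $\lambda B\equiv B(x,\lambda r)$ and $\nu_B\equiv\chi_B/\mu(B)$.

\section{Preliminaries}

From now on $M$ is a doubling manifold. It is well known that
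$\mu(2B\setminus B)\sim\mu(B)$ for all balls $B$. Hence the reverse doubling
property $V(x,\lambda r)\gs\lambda^\kappa V(x,r)$, $\lambda\ge1$, holds for some
$\kappa>0$, and $\mu(M)=\infty$. Moreover, $P_t1=1$. The Davies--Gaffney estimate
and \eqref{1.1} show that, for bounded $f\ge0$ with compact support and fixed
$x_0\in M$,
\begin{equation}\label{2.1}
\int P_tf\,\log(2+d(x_0,\cdot))\le C_f\log(2+t).
\end{equation}
Set $\ce(u)\equiv\int|\nabla u|^2$. Let $(X_t,\pp_x)$ be the diffusion with
transition density $p_t$, and let $\tau_U$ be its exit time from $U$.

\begin{defn}
A \emph{$(p,q)$-atom} on a ball $B$ is a function $a$ vanishing outside $B$ with
$\int a=0$ and $\|a\|_q\le\mu(B)^{1/q-1/p}$. The space $H^1_\at(M)$ consists of the
sums $\sum\lambda_ja_j$ of $(1,\infty)$-atoms, normed by the infimum of
$\sum|\lambda_j|$. The space $H^1_\Delta(M)$ consists of all $f\in L^1$ with
$P^+f\in L^1$, normed by $\|P^+f\|_1$.

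For $p<1$, we write $H^p_\Delta(M)=H^p_\at(M)$ if both of the following hold:

(a) $\|P^+a\|_p\ls1$ for all $(p,2)$-atoms $a$;

(b) every $f\in L^2$ with $P^+f\in L^p$ is an $L^2$-convergent sum
$\sum\lambda_ja_j$ of $(p,2)$-atoms with $\sum|\lambda_j|^p\ls\|P^+f\|_p^p$.
\end{defn}

Let $\|\cdot\|_*$ be the BMO norm and $\mathcal M$ the Hardy--Littlewood maximal
operator. The functions $\log d(x,\cdot)$ and $\log\mathcal Mg$, $0\ne g\in L^2$,
and all their truncations have uniformly bounded BMO norms; see \cite{cr}. For
bounded $\vz$,
\begin{equation}\label{2.2}
\Big|\int f\vz\Big|\ls\|f\|_{H^1_\at}\|\vz\|_*.
\end{equation}

\begin{defn}
A \emph{scale function} is a map $\Psi:M\times(0,\infty)\to(0,\infty)$ such that,
for some $0<\beta_1\le\beta_2$, all $r\le R$ and all $x,y$ with $d(x,y)\le r$,
\begin{equation}\label{2.3}
\Psi(x,r)\sim\Psi(y,r),\qquad
\Big(\frac Rr\Big)^{\beta_1}\ls\frac{\Psi(x,R)}{\Psi(x,r)}\ls\Big(\frac Rr\Big)^{\beta_2}.
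\end{equation}
We write $\Psi(B)\equiv\Psi(x,r)$ for $B=B(x,r)$. The \emph{Poincar\'e inequality}
${\rm PI}(\Psi)$ holds if, for some $\Lambda>1$, all balls $B$ and all smooth $u$,
$$\int_B|u-(u)_B|^2\ls\Psi(B)\int_{\Lambda B}|\nabla u|^2.$$
The \emph{cutoff inequality} ${\rm CS}(\Psi)$ holds if, for some $\Lambda>1$ and
every $B$, there is $\phi\in W^{1,2}(M)$, supported in $\Lambda B$ and equal to $1$
near $\overline B$, such that $0\le\phi\le1$ and, for all smooth $u$,
$$\int u^2|\nabla\phi|^2\ls\int_{\Lambda B\setminus B}\Big(|\nabla u|^2+\frac{u^2}{\Psi(B)}\Big).$$
\end{defn}

A metric $\varrho$ on $M$ is \emph{quasisymmetric} to $d$ if
$\varrho(x,y)/\varrho(x,z)\le\eta(d(x,y)/d(x,z))$ for some homeomorphism $\eta$ of
$[0,\infty)$. In this case every ball of either metric lies between two concentric
balls of the other whose radii are comparable. So $\mu$ is doubling for $\varrho$,
and the two metrics give the same atomic Hardy spaces.

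\begin{defn}
We say that $M$ satisfies a \emph{parabolic Harnack inequality} if there are a
metric $\varrho$ quasisymmetric to $d$ and constants $\beta>1$,
$0<c_1<c_2<c_3<c_4$ and $c\in(0,1)$ such that every bounded solution $u\ge0$ of
$\partial_tu+\Delta u=0$ in $(0,c_4r^\beta)\times B_\varrho(x,r)$ satisfies
$$\sup_{(c_1r^\beta,\,c_2r^\beta)\times B_\varrho(x,cr)}u\ \ls
\inf_{(c_3r^\beta,\,c_4r^\beta)\times B_\varrho(x,cr)}u.$$
\end{defn}

The classical case, which is equivalent to \eqref{1.2}, is $\varrho=d$ and
$\beta=2$. The next theorem combines the change of metric of Barlow and Murugan
\cite[Section 5]{bm} with the results of \cite{ghl,bgk}; see also
\cite[Section 4]{km}.

\begin{thm}\label{t2.1}
{\rm(i)} If ${\rm PI}(\Psi)$ and ${\rm CS}(\Psi)$ hold for a scale function $\Psi$,
then $M$ satisfies a parabolic Harnack inequality, with
$\varrho(x,y)^\beta\sim\Psi(x,d(x,y))$.

{\rm(ii)} If $M$ satisfies a parabolic Harnack inequality, then there are
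$\alpha,c>0$ such that, for $t=r^\beta$ and $0<\varrho(x,z)\le r$,
$$p_t(x,y)+\Big(\frac r{\varrho(x,z)}\Big)^\alpha|p_t(x,y)-p_t(z,y)|
\ls\frac{\exp\{-c(\varrho(x,y)/r)^{\beta/(\beta-1)}\}}{\mu(B_\varrho(x,r))}.$$
\end{thm}

The following result of Song and Yan \cite{sy} is needed only for Question 2. Their
atoms have the form $\Delta b$ with $b$ compactly supported, and so have mean zero.

\begin{thm}\label{t2.2}
Assume that $p_t(x,y)\ls V(x,\sqrt t)^{-1}e^{-cd(x,y)^2/t}$, and let $p\in(0,1]$.
Then {\rm(b)} holds. Moreover, if $\Phi$ is an even Schwartz function with
$\Phi(0)=1$ and
$$\Phi^*f(z)\equiv\sup_{d(y,z)<4t}|\Phi(t\sqrt\Delta)f(y)|,$$
then $\|\Phi^*f\|_p\ls\|P^+f\|_p$ for all $f\in L^2$.
\end{thm}

\section{Main results}

Our first result answers Question 1.

\begin{thm}\label{t3.1}
Let $M$ be a doubling manifold. The following are equivalent.

{\rm(i)} $H^1_\Delta(M)=H^1_\at(M)$.

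{\rm(ii)} ${\rm PI}(\Psi)$ and ${\rm CS}(\Psi)$ hold for some scale function $\Psi$.

{\rm(iii)} $M$ satisfies a parabolic Harnack inequality.
\end{thm}

\begin{rem}
The proof shows that (i) also implies $\|P^+f\|_p\sim\|f\|_{H^p_\at}$ for all $p$ in
some interval $(p_0,1]$, where $f$ is a distribution on $(M,\varrho,\mu)$ in the
sense of \cite{yz}. We do not know whether the characterization for a single
$p<1$ implies (iii).
\end{rem}

We now turn to Question 2. Let $\theta(M)$ be the supremum of all $\theta\ge0$ such
that, whenever $d(x,z)\le\sqrt t$,
\begin{equation}\label{3.1}
|p_t(x,y)-p_t(z,y)|\le C_\theta\Big[\frac{V(x,d(x,z))}{V(x,\sqrt t)}\Big]^\theta
\frac1{[V(x,\sqrt t)V(y,\sqrt t)]^{1/2}}.
\end{equation}

\begin{thm}\label{t3.2}
Let $M$ be a doubling manifold satisfying \eqref{1.2}, and let $p\in(0,1]$. Then
$H^p_\Delta(M)=H^p_\at(M)$ if and only if $p>1/(1+\theta(M))$. For all other $p$,
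even {\rm(a)} fails.
\end{thm}

\begin{rem}\label{r3.2}
Assume \eqref{1.2}, and let $\alpha(M)$ be the supremum of the exponents $\alpha$
in Theorem \ref{t2.1}(ii) for $\varrho=d$ and $\beta=2$. Then
$$\alpha(M)/n\le\theta(M)\le1/\dim M.$$
The first inequality follows from \eqref{1.1}. The second holds because
\eqref{3.1} with $\theta>1/\dim M$ would make $p_t(\cdot,y)$ constant.
\end{rem}

\section{Applications}

{\bf(I) Quasi-isometric metrics}

The maximal function $P^+$ has no evident stability when the Riemannian metric is
changed. The conditions ${\rm PI}(\Psi)$ and ${\rm CS}(\Psi)$, however, are plainly
preserved when the metric and the measure are replaced by comparable ones. Theorem
\ref{t3.1} therefore gives the following.

\begin{prop}
Let two doubling manifolds have the same underlying manifold, comparable Riemannian
metrics and comparable measures. If $H^1_\Delta=H^1_\at$ holds for one of them,
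then it holds for the other.
\end{prop}

\noindent{\bf(II) Harmonic functions}

Applying the Harnack inequality to $u-\inf u$ on large balls gives the next result.

\begin{prop}
If $H^1_\Delta(M)=H^1_\at(M)$, then every positive harmonic function on $M$ is
constant.
\end{prop}

Thus the characterization fails on every doubling manifold with a nonconstant
bounded harmonic function, such as the connected sum of two copies of
$\mathbb R^m$, $m\ge3$. On the other hand, it holds on the fractal-like manifolds
for which ${\rm PI}(\Psi)$ and ${\rm CS}(\Psi)$ are valid with
$\Psi(x,r)=\max\{r^2,r^\beta\}$ and $\beta>2$; see \cite{bbk}. These do not satisfy
\eqref{1.2}, so the general scaling in Theorem \ref{t3.1} is needed.

\medskip
\noindent{\bf(III) Explicit ranges of $p$}

If $V(x,r)\sim r^n$, then the Gaussian bounds give $\theta(M)=\alpha(M)/n$. If the
Ricci curvature is nonnegative and $\mu$ is the Riemannian measure, then
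$\alpha(M)=1$ and one may take $n=\dim M$. So Theorem \ref{t3.2} and Remark
\ref{r3.2} give the following.

\begin{prop}
If \eqref{1.2} holds and $V(x,r)\sim r^n$, then $H^p_\Delta(M)=H^p_\at(M)$ exactly
for $p\in(n/(n+\alpha(M)),1]$; that is, the range of \cite{yz} is optimal. On a
manifold of dimension $m$ with nonnegative Ricci curvature and its Riemannian
measure, the exact range is $(m/(m+1),1]$.
\end{prop}

\section{Proofs of main theorems}

In Lemmas \ref{l5.1} through \ref{l5.7} we assume that $H^1_\Delta(M)=H^1_\at(M)$.
Both spaces are Banach spaces continuously embedded in $L^1$. By the closed graph
theorem,
\begin{equation}\label{5.1}
\|f\|_{H^1_\at}\sim\|P^+f\|_1.
\end{equation}
Implicit constants depend only on those in \eqref{1.1} and \eqref{5.1}. By a
\emph{density} we mean a bounded function $f\ge0$ with compact support and
$\int f=1$.

\begin{lem}\label{l5.1}
Let $f$ be a density or a Dirac mass, and let $u_t\equiv P_tf$. Then, for all $t>0$,
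\begin{gather}
\int_t^{2t}\ce(\sqrt{u_s})\,ds\ls1,\qquad t^2\int\frac{|\partial_tu_t|^2}{u_t}\ls1,\label{5.2}\\
\int\sup_{t\le s\le2t}u_s\ls1,\qquad\int\sup_{s\ge t}|u_s-u_{s+t}|\ls1.\label{5.3}
\end{gather}
\end{lem}

\begin{proof}
By the smoothness of $p_t$ and Fatou's lemma, it suffices to treat densities. Set
$h(t)\equiv-\int u_t\log u_t$. For any positive integrable $w$, Jensen's inequality
gives
\begin{equation}\label{5.4}
h(t)\le-\int u_t\log w+\log\int w.
\end{equation}
Taking $w=(2+d(x_0,\cdot))^{-n-1}$ and using \eqref{2.1}, we obtain
\begin{equation}\label{5.5}
-\log\|f\|_\infty\le h(t)\le C_f\log(2+t).
\end{equation}
The derivative of $\int[(u_t+\ez)\log(1+u_t/\ez)-u_t]$ is
$-\int|\nabla u_t|^2/(u_t+\ez)$. Integrating, using $\int u_t=1$ and letting
$\ez\to0$, we find
\begin{equation}\label{5.6}
h(t)-h(s)=\int_s^t\!\!\int\frac{|\nabla u_v|^2}{u_v}\,dv=4\int_s^t\ce(\sqrt{u_v})\,dv.
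\end{equation}

{\it Step 1: the time derivative.} Let $\psi\in C_c^\infty(M)$. For $0<s<t$,
$$\int\psi\,\partial_tu_t=-\int\nabla u_{t-s}\cdot\nabla P_s\psi,\qquad
\frac d{ds}\int u_{t-s}(P_s\psi)^2=-2\int u_{t-s}|\nabla P_s\psi|^2.$$
Average the first identity over $s\in(0,t/2)$. By the Cauchy--Schwarz inequality,
\eqref{5.6} and the second identity,
$$\Big|\int\psi\,\partial_tu_t\Big|\le\frac2t\,[h(t)-h(t/2)]^{1/2}\Big(\frac12\int u_t\psi^2\Big)^{1/2}.$$
By duality in $L^2(u_t\,d\mu)$,
\begin{equation}\label{5.7}
t^2\int\frac{|\partial_tu_t|^2}{u_t}\le2[h(t)-h(t/2)].
\end{equation}

{\it Step 2: entropy controls the maximal norm.} For $T>0$, set
$J(T)\equiv h(4T)-h(T/2)$ and
$$U_T\equiv\sup_{T\le s\le4T}u_s,\qquad A_T\equiv\Big(T\int_T^{4T}|\partial_s\sqrt{u_s}|^2\,ds\Big)^{1/2}.$$
By \eqref{5.7}, $\|A_T\|_2^2\ls J(T)$ and
\begin{equation}\label{5.8}
\int U_T\le1+\int_T^{4T}\|\partial_su_s\|_1\,ds\ls1+J(T)^{1/2}.
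\end{equation}
If $T=2^it$ with $i\ge0$ and $s\in[T,2T]$, then
$|u_s-u_{s+t}|\le2\cdot2^{-i/2}U_T^{1/2}A_T$. Hence
\begin{equation}\label{5.9}
\|P^+(u_t-u_{2t})\|_1=\int\sup_{s\ge t}|u_s-u_{s+t}|
\ls\sum_{i\ge0}2^{-i/2}[1+J(2^it)]^{3/4}.
\end{equation}
The sum is finite by \eqref{5.5}. In particular, $u_t-u_{2t}\in H^1_\at(M)$.

{\it Step 3: the atomic norm controls entropy.} Let
$w\equiv(\mathcal M\sqrt{u_t})^2$. Then $w\ge u_t$, $\int w\ls1$ and
$\|\log w\|_*\ls1$. Also $|\log w|$ is at most a multiple of
$\log(2+d(x_0,\cdot))$, so by \eqref{2.1} and truncation, \eqref{2.2} applies to
$\log w$. Since $h(t)\ge-\int u_t\log w$, inequality \eqref{5.4} at time $2t$ gives
\begin{equation}\label{5.10}
h(2t)-h(t)\le\int(u_t-u_{2t})\log w+\log\int w\ls1+\|u_t-u_{2t}\|_{H^1_\at}.
\end{equation}

{\it Step 4.} Let $j_k\equiv h(2^{k+1})-h(2^k)\ge0$. By \eqref{5.10}, \eqref{5.1}
and \eqref{5.9},
$$1+j_k\ls\sum_{i\ge0}2^{-i/2}(1+j_{k+i-1}+j_{k+i}+j_{k+i+1})^{3/4}.$$
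Fix $k_0$ and set $Z\equiv\sup_k2^{-|k-k_0|/4}(1+j_k)$, which is finite by
\eqref{5.5}. The last inequality gives $Z\ls Z^{3/4}$. Thus $j_{k_0}\le Z\ls1$, and
so $J(T)\ls1$ for all $T$. The lemma now follows from \eqref{5.6} through
\eqref{5.9}.
\end{proof}

For $B=B(x,r)$, we measure how far heat has traveled from $B$ by
$$D(B,t)\equiv\int\vz_B\,P_t\nu_B=(P_t\vz_B)_B,\qquad
\text{where }\vz_B\equiv\log^+\frac{d(x,\cdot)}r.$$
By the Davies--Gaffney estimate, $D(B,t)$ is finite and tends to $0$ as $t\to0$. It
tends to $\infty$ as $t\to\infty$, because $P_t\nu_B\to0$ in $L^2$ and
$\int P_t\nu_B=1$.

\begin{lem}\label{l5.2}
Let $B=B(x,r)$, $B'=B(x',r')$ and $t>0$. Then $\|P_t\vz_B\|_*\ls1$, and
\begin{gather}
|D(B,t)-D(B',t)|\ls\log\frac{r+r'+d(x,x')}{\min\{r,r'\}},\label{5.11}\\
|D(B,2t)-D(B,t)|\ls1.\label{5.12}
\end{gather}
Moreover, for every density $f$ vanishing outside $B$,
\begin{equation}\label{5.13}
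\int f\,P_t\vz_B\ls1+\int\sup_{s\le t}P_sf.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{2.2} and \eqref{5.1}, $|\int g\min\{\vz_B,k\}|\ls\|P^+g\|_1$ for all
$g\in L^1$ and $k>0$. For the functions $g$ below we may let $k\to\infty$, by
\eqref{2.1}.

First take $g=P_ta$, where $a$ is a $(1,\infty)$-atom. Since $P^+g\le P^+a$ and
$\|P^+a\|_1\ls1$, we get $\|P_t\vz_B\|_*\ls1$. Hence the means of $P_t\vz_B$ on $B$
and $B'$ differ by at most a multiple of the logarithm in \eqref{5.11}. The same
bound holds for $\|\vz_B-\vz_{B'}\|_\infty$, and \eqref{5.11} follows.

Next, $g=P_t\nu_B-P_{2t}\nu_B$ and \eqref{5.3} give \eqref{5.12}. Finally take
$g=P_tf-f$. Then $\int f\vz_B=0$ and
$$P^+g\le\sup_{s\le t}P_sf+\sup_{t\le s\le2t}P_sf+\sup_{s\ge t}|P_sf-P_{s+t}f|,$$
so \eqref{5.3} gives \eqref{5.13}.
\end{proof}

For a measurable function $\sz$, define
$$\omega_s\sz(z)\equiv\Big(\int p_s(z,y)|\sz(y)-\sz(z)|^2\,d\mu(y)\Big)^{1/2},\qquad
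R_t\sz\equiv\int_0^t\omega_s\sz\,\frac{ds}s.$$
If $\sz\in W^{1,2}(M)$, then
$\|\omega_s\sz\|_2^2=2\int\sz(\sz-P_s\sz)\le2s\,\ce(\sz)$. Therefore
\begin{equation}\label{5.14}
\|R_t\sz\|_2^2\le8t\,\ce(\sz).
\end{equation}

Fix $\delta\equiv2^{-9}5^{-n}C_1^{-1}$. We call $\sz:M\to[0,1]$ \emph{admissible}
for $B$ if both $B\cap\{\sz=0\}$ and $B\cap\{\sz=1\}$ have measure at least
$\delta\mu(B)$. We call $B$ \emph{$t$-good} if $(R_t\sz)_B\ge1$ for all admissible
$\sz$. A $t$-good ball is $t'$-good for every $t'\ge t$.

\begin{lem}\label{l5.3}
There is a constant $N$ such that $B$ is $t$-good whenever $D(B,t)\ge N$.
\end{lem}

\begin{proof}
Let $\sz$ be admissible. For $i=0,1$, let $f_i$ be the normalized characteristic
function of $B\cap\{\sz=i\}$. Then $f_i\le\nu_B/\delta$, and $\delta(f_1-f_0)$ is a
$(1,\infty)$-atom. We have $P_sf_1\le P^+(f_1-f_0)+\min\{P_sf_0,P_sf_1\}$, and at a
point $y$ this minimum is at most
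$$\sz(y)P_sf_0(y)+(1-\sz(y))P_sf_1(y)
=\int p_s(z,y)|\sz(y)-\sz(z)|(f_0+f_1)(z)\,d\mu(z).$$
Considering dyadic intervals of time, we see that
$$\sup_{s\le t}p_s\ls\int_0^t(p_s+s|\partial_sp_s|)\,\frac{ds}s.$$
By the Cauchy--Schwarz inequality and \eqref{5.2} for the Dirac mass at $z$,
$$\int(p_s+s|\partial_sp_s|)(z,y)\,|\sz(y)-\sz(z)|\,d\mu(y)\ls\omega_s\sz(z).$$
Together with \eqref{5.1}, these estimates give
$\int\sup_{s\le t}P_sf_1\ls1+(R_t\sz)_B$.

On the other hand, $\|P_t\vz_B\|_*\ls1$ implies $\int f_1P_t\vz_B\ge D(B,t)-C$. By
\eqref{5.13}, $D(B,t)\le C'[1+(R_t\sz)_B]$ for some constant $C'$. Take $N=2C'$.
\end{proof}

For real $\sz$ and $a<b$, let $\sz^{a,b}\equiv\min\{(\sz-a)_+,b-a\}$. Suppose that
$B$ is $t$-good and that both $B\cap\{\sz\le a\}$ and $B\cap\{\sz\ge b\}$ have
measure at least $\delta\mu(B)$. Then $\sz^{a,b}/(b-a)$ is admissible, and so
\begin{equation}\label{5.15}
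(b-a)^2\mu(B)\le\int_B(R_t\sz^{a,b})^2\le\int_B(R_t\sz)^2.
\end{equation}
Let $m_B(\sz)$ denote a median of $\sz$ on $B$. By the choice of $\delta$,
\eqref{5.15} applies when $a$ and $b$ are the medians on two balls contained in $B$
whose radii are at least half that of $B$.

\begin{lem}\label{l5.4}
For every $L>0$ there is $\Lambda_L\ge1$ with the following property. Let
$U=B(x,R)$ with $R\ge\Lambda_L\rho$, and let $B(y,2\rho)$ be $t$-good for all
$y\in U$. Then $D(B(z,\rho),s)\ge L$ for all $z\in U$ and $s\ge Ct$, where $C$
depends on an upper bound for $R/\rho$.
\end{lem}

\begin{proof}
Let $\Omega\equiv B(z,e^{4L}\rho)$ and $\sz\equiv P_s\chi_\Omega$. Then
$\int\sz=\mu(\Omega)$ and $\ce(\sz)\le\mu(\Omega)/s$. By reverse doubling,
$\mu(\Omega)/\mu(U)$ is as small as we wish when $\Lambda_L$ is large. Cover $U$ by
balls $B(y,\rho)$, $y\in U$, with bounded overlap. Since $\int\sz$ is much smaller
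than $\mu(U)$, the median of $\sz$ on one of these balls is at most $1/4$.

Join the center of this ball to $z$ inside $U$ by at most $2R/\rho+2$ steps of
length at most $\rho$. By \eqref{5.15}, \eqref{5.14} and \eqref{1.1}, each step
changes the median by at most a multiple of $(R/\rho)^{n/2}(t/s)^{1/2}$. Hence
$m_{B(z,\rho)}(\sz)\le1/2$ for $s\ge Ct$. On half of $B(z,\rho)$ we then have
$P_s\vz_{B(z,\rho)}\ge4L(1-\sz)\ge2L$.
\end{proof}

We call a bounded measurable set $W$ \emph{$t$-thin} if there are uniformly bounded
radii $\rho_y>0$, $y\in W$, such that $B(y,r)$ is $t$-good for all $r\le\rho_y$ and
$\mu(W\cap B(y,5\rho_y))\le\delta V(y,\rho_y)$.

\begin{lem}\label{l5.5}
There is a constant $K\ge1$ with the following property. For every density or Dirac
mass $f$ and every $t>0$, there is $s\in[Kt,2Kt]$ such that $\int_WP_sf\le1/32$ for
all $t$-thin sets $W$.
\end{lem}

\begin{proof}
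If $K$ is large, \eqref{5.2} provides $s\in[Kt,2Kt]$ for which
$\sz\equiv\sqrt{P_sf}$ satisfies $8t\,\ce(\sz)\le1$. Let $\lambda>0$ and
$A\equiv W\cap\{\sz>2\lambda\}$. For a point of density $y\in A$, set
$$r_y\equiv\sup\{r\le\rho_y:\ \mu(A\cap B(y,r))\ge\delta V(y,r)\}.$$
Then $\mu(A\cap B(y,r_y))\ge\delta V(y,r_y)$ and
$\mu(A\cap B(y,5r_y))\le\delta V(y,5r_y)$. The latter holds by maximality if
$5r_y\le\rho_y$, and by thinness otherwise.

By the Vitali covering lemma, there are disjoint balls $B_i$ among the $B(y,r_y)$
with
$$\mu(A)\le\delta\sum_i\mu(5B_i)\le2^{-9}\sum_i\mu(B_i).$$
For each $i$, either $\mu(B_i)\le2\mu(B_i\cap\{\sz>\lambda\})$, or \eqref{5.15}
applies to $B_i$ with $a=\lambda$ and $b=2\lambda$. By \eqref{5.14},
$$\lambda^2\mu(A)\le2^{-9}\big[2\lambda^2\mu(\{\sz>\lambda\})+8t\,\ce(\sz^{\lambda,2\lambda})\big].$$
Integrating against $d\lambda/\lambda$ gives
$\frac18\int_W\sz^2\le2^{-9}[1+8t\,\ce(\sz)]\le2^{-8}$.
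\end{proof}

We can now construct the scale function. By \eqref{5.11}, we may fix constants
$L_0$, $\Lambda_0\equiv\Lambda_{L_0}$, $N_1\ge N$ and $L_1$, in this order, such
that, with $\rho=r/\Lambda_0$:
\begin{itemize}
\item $D(B(z,\rho),t)\ge L_0$ implies $D(B(y,2\rho),t)\ge N$ if $d(y,z)\le\rho$;
\item $D(B(x,r),t)\ge N_1$ implies $D(B(y,2\rho),t)\ge N$ if $d(x,y)\le r$;
\item $D(B(x,\rho),t)\ge L_1$ implies $D(B(y,r'),t)\ge N_1$ if $d(x,y)\le2r$ and
$r/2\le r'\le2r$.
\end{itemize}
Define
$$\Psi(B)\equiv\inf\{t>0:\ D(B,t)\ge N_1\}\in(0,\infty).$$
By Lemma \ref{l5.3}, $B$ is $t$-good for all $t>\Psi(B)$. By \eqref{5.12},
\begin{equation}\label{5.16}
D(B,s)\ls\log(2+s/\Psi(B)),\qquad s>0.
\end{equation}

\begin{lem}\label{l5.6}
$\Psi$ is a scale function.
\end{lem}

\begin{proof}
{\it Step 1: neighboring balls.} Suppose that $D(B(x,r),t)\ge N_1$, and let
$\rho=r/\Lambda_0$. Then $B(y,2\rho)$ is $t$-good for all $y\in B(x,R)$, with
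$R=r$. By Lemma \ref{l5.4} with $L=L_0$, the same holds with $R+\rho$ in place of
$R$ and $Ct$ in place of $t$. After a bounded number of such steps,
$R\ge\Lambda_{L_1}\rho$. Lemma \ref{l5.4} with $L=L_1$ then shows that
$\Psi(y,r')\ls\Psi(x,r)$ if $d(x,y)\le2r$ and $r/2\le r'\le2r$. By symmetry,
$$\Psi(y,r')\sim\Psi(x,r)\qquad\text{if }d(x,y)\le r\text{ and }r/2\le r'\le2r.$$
Iteration gives the upper bound in \eqref{2.3}, for some $\beta_2>0$. It also
gives, for each $A\ge1$,
\begin{equation}\label{5.17}
\Psi(y,r')\le C_A(r/r')^{\beta_2}\Psi(x,r)\qquad\text{if }d(x,y)\le Ar\text{ and }r'\le Ar.
\end{equation}

{\it Step 2: every ball has a slower ball nearby.} We claim that there is
$\Gamma\ge2$ such that each $B=B(x,r)$ has a \emph{successor}: a ball $B(y,r')$
with
$$d(x,y)\le\Gamma r,\qquad r'\le\Gamma r,\qquad\Psi(y,r')\ge4\Psi(B).$$
Fix a large $L$. Choose $\Gamma\ge L$ so large that
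$\mu(LB)\le\delta V(y,\Gamma r)$ for all $B$ and all $y\in LB$. If $B$ has no
successor, then $LB$ is $4\Psi(B)$-thin. By Lemma \ref{l5.5} with $f=\nu_B$, there
is $s\le8K\Psi(B)$ with $\int_{LB}P_s\nu_B\le1/32$. Thus
$D(B,s)\ge\frac12\log L$, which contradicts \eqref{5.16} when $L$ is large.

{\it Step 3: monotonicity.} We show that
\begin{equation}\label{5.18}
\Psi(x_0,r_0)\ls\Psi(x,r)\qquad\text{if }d(x_0,x)\le r\text{ and }r_0\le r.
\end{equation}
Let $B_0=B(x_0,r_0)$, and let $B_{i+1}=B(x_{i+1},r_{i+1})$ be a successor of $B_i$.
Then $\Psi(B_i)\ge4^i\Psi(B_0)$.

Suppose that $r_i\le2^{-i/\beta_2}r$ for all $i$. Then the $B_i$ shrink inside a
compact set. Since $p_1$ is locally bounded, the mass of $P_1\nu_{B_i}$ in
$e^{2N_1}B_i$ tends to $0$. So $\Psi(B_i)\le1$ for large $i$, a contradiction.

Hence there is a first $i$ with $r_i>2^{-i/\beta_2}r$. For this $i$ we have
$d(x_i,x)\ls r$ and $r_i\le\Gamma r$. By \eqref{5.17},
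$4^i\Psi(B_0)\le\Psi(B_i)\ls2^i\Psi(x,r)$, which proves \eqref{5.18}.

Finally, the $i$-th successor of $B(x,r)$ has its center within $(2\Gamma)^ir$ of
$x$ and radius at most $(2\Gamma)^ir$. By \eqref{5.18},
$\Psi(x,(2\Gamma)^ir)\gs4^i\Psi(x,r)$. This gives the lower bound in \eqref{2.3}.
\end{proof}

So far we only know how long heat stays in a ball on average. The next lemma gives
the same information for every starting point.

\begin{lem}\label{l5.7}
For all $z\in M$ and $R,s>0$, $\ \pp_z(\tau_{B(z,R)}\le s)\ls s/\Psi(z,R)$.
\end{lem}

\begin{proof}
Write $q(z,R,s)\equiv\pp_z(d(z,X_s)\ge R)$. We first recall a standard chaining
argument. Suppose that $q(w,\rho,v)\le1/8$ whenever $d(z,w)\le2k\rho$ and $v\le s$.
Then
\begin{equation}\label{5.19}
\pp_z(\tau_{B(z,2k\rho)}\le s)\le4^{-k}.
\end{equation}
Indeed, a path from $y$ that leaves $B(y,2\rho)$ by time $s$ is, at time $s$, at
distance at least $\rho$ either from $y$ or from its exit point. By the strong
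Markov property this has probability at most $1/4$. Leaving $B(z,2k\rho)$ requires
$k$ such exits in succession, which proves \eqref{5.19}.

Let $\ez>0$ be small. Call $(z,R,s)$ \emph{bad} if $s\le\ez\Psi(z,R)$ and
$q(z,R,s)>1/8$. It suffices to show that there are no bad triples. For then
\eqref{5.19} with $\rho=R/(2k)$ and \eqref{2.3} give
$\pp_z(\tau_{B(z,R)}\le s)\le4^{-k}$ whenever $s\le ck^{-\beta_2}\Psi(z,R)$, and
this implies the lemma.

Fix $\gamma\le1/128$ such that $\Psi(w,R/8)\ge\gamma\Psi(z,R)$ whenever
$d(z,w)\le R$. Let $(z,R,s)$ be bad, and set $t\equiv\gamma s/(2K)$. Let
$s'\le\gamma s$ be the time given by Lemma \ref{l5.5} for this $t$ and the Dirac
mass at $z$. We claim that
$$W\equiv\{y\in B(z,R/2):\ q(y,R/2,s-s')>1/32\}$$
is $t$-thin if $\ez$ is small enough.

For $y\in W$, let $\rho_y\equiv\frac12\inf\{r:\Psi(y,r)\ge t\}$ and
$B_y\equiv B(y,5\rho_y)$. The balls $B(y,r)$, $r\le\rho_y$, are $t$-good. By
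\eqref{2.3}, $\Psi(B_y)\sim t\sim s$ and $\rho_y\ls\ez^{1/\beta_2}R$. By
\eqref{5.16}, $D(B_y,s-s')\ls1$. All these constants are independent of $\ez$. On
$W\cap B_y$ we have
$$P_{s-s'}\vz_{B_y}\ge\frac1{32}\log\frac R{20\rho_y}.$$
Hence $\mu(W\cap B_y)\ls\mu(B_y)/\log(1/\ez)$, and the claim follows.

By Lemma \ref{l5.5}, $\pp_z(X_{s'}\in W)\le1/32$. The Markov property at time $s'$
gives
$$\tfrac18<q(z,R,s)\le q(z,R/2,s')+\tfrac1{32}+\tfrac1{32}.$$
So $q(z,R/2,s')>1/16$. By \eqref{5.19} with $\rho=R/8$ and $k=2$, there are $w$ with
$d(z,w)\le R/2$ and $v\le\gamma s$ such that $q(w,R/8,v)>1/8$. By the choice of
$\gamma$, the triple $(w,R/8,v)$ is bad.

Repeating this step, we obtain bad triples $(z_i,R_i,s_i)$ with $d(z,z_i)\le R$,
$R_i=8^{-i}R$ and $s_i/R_i^2\le2^{-i}s/R^2$. But $d^2$ is smooth near the diagonal.
So Dynkin's formula gives $q(z_i,R_i,s_i)\le C_{z,R}\,s_i/R_i^2$ for large $i$. This
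tends to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
(i)$\Rightarrow$(ii). Let $\Psi$ be as in Lemma \ref{l5.6}. We first prove
${\rm PI}(\Psi)$. Let $B$ be a ball, $t\equiv2\Psi(B)$ and $\Omega\equiv\Lambda B$,
with $\Lambda\ge2$. Define $\omega_s^\Omega$ and $R_t^\Omega$ like $\omega_s$ and
$R_t$, using the Dirichlet heat kernel of $\Omega$. Let $\sz$ be locally Lipschitz
and admissible for $B$. For $z\in B$, Lemma \ref{l5.7} gives
$$\omega_s\sz(z)\le\omega^\Omega_s\sz(z)+\pp_z(\tau_\Omega\le s)^{1/2}
\le\omega^\Omega_s\sz(z)+C[s/\Psi(\Lambda B)]^{1/2}.$$
By \eqref{2.3}, we can fix $\Lambda$ so large that
$R_t\sz\le R_t^\Omega\sz+1/2$ on $B$. Since $B$ is $t$-good,
$(R_t^\Omega\sz)_B\ge1/2$.

The Dirichlet semigroup of $\Omega$ is dominated by the Neumann semigroup of
$\Omega$. So, as in \eqref{5.14},
$\int_\Omega(R_t^\Omega\sz)^2\le8t\int_\Omega|\nabla\sz|^2$. It follows that
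$\mu(B)\ls\Psi(B)\int_{\Lambda B}|\nabla\sz|^2$. We apply this to truncations of a
smooth function $u$, as in \eqref{5.15}. If $B',B''\subset B$ have radii at least
half that of $B$, we obtain
\begin{equation}\label{5.20}
|m_{B'}(u)-m_{B''}(u)|^2\ls\Psi(B)\,(|\nabla u|^2)_{\Lambda B}.
\end{equation}

Now let $B=B(x,r)$. For $y\in B$, the medians on $B(y,2^{-i}r)$ tend to $u(y)$, and
$\Psi(y,2^{-i}r)\ls2^{-i\beta_1}\Psi(B)$. Thus \eqref{5.20} gives
$$|u(y)-m_B(u)|\ls\Psi(B)^{1/2}\sum_{i\ge-1}2^{-i\beta_1/2}
\big[(|\nabla u|^2)_{B(y,2^{-i}\Lambda r)}\big]^{1/2}.$$
By \eqref{1.1} and Fubini's theorem, each average on the right has integral over
$y\in B$ at most a multiple of $\int_{3\Lambda B}|\nabla u|^2$. Minkowski's
inequality now yields ${\rm PI}(\Psi)$.

To prove ${\rm CS}(\Psi)$, we follow \cite{ab}. Let $U\equiv2B\setminus\overline B$,
$\lambda\equiv1/\Psi(B)$ and $g(y)\equiv\mathbb E_y[1-e^{-\lambda\tau_U}]$. Then
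$g\in W^{1,2}_0(U)$, $0\le g\le1$ and $\Delta g=\lambda(1-g)$ in $U$. Testing this
equation with $u^2g$ gives
$$\int_Uu^2|\nabla g|^2\le2\lambda\int_Uu^2+4\int_U|\nabla u|^2.$$
By Lemma \ref{l5.7} and \eqref{2.3}, $g\ge2c$ on the sphere $d(x,\cdot)=3r/2$, for
some constant $c>0$. Let $\phi\equiv1$ on $\frac32B$ and
$\phi\equiv\min\{g/c,1\}$ elsewhere. This function satisfies ${\rm CS}(\Psi)$, with
$\Lambda=3$.

(ii)$\Rightarrow$(iii). This is Theorem \ref{t2.1}(i).

(iii)$\Rightarrow$(i). The space $(M,\varrho,\mu)$ is a connected space of
homogeneous type of infinite measure, and hence an RD-space. By Theorem
\ref{t2.1}(ii), $P_t1=1$, symmetry and the semigroup property,
$\{P_{r^\beta}\}_{r>0}$ is a continuous approximation of the identity on it; see
\cite[Definition 2.1 and Remark 2.1]{yz}. The radial maximal function of such a
family characterizes $H^p_\at$ for all $p$ in some interval $(p_0,1]$; see
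\cite[Corollary 3.1 and Remark 3.1]{yz}. Since $\varrho$ and $d$ give the same
atomic spaces, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.2}]
Under \eqref{1.2} the Gaussian bounds hold, and $\theta(M)>0$. The case $p=1$ is
contained in Theorem \ref{t3.1}, so let $p<1$. By Theorem \ref{t2.2}, (b) holds. It
remains to show that (a) holds if and only if $1/p-1<\theta(M)$.

Suppose first that $1/p-1<\theta<\theta(M)$. Take a geometric mean of the Gaussian
upper bound and of \eqref{3.1} with an exponent larger than $\theta$. For
$z\in B=B(x,r)$, $y\notin2B$ and $\sqrt t\ge r$, this gives
$$|p_t(x,y)-p_t(z,y)|\ls\frac{V(x,r)^\theta}{V(x,\sqrt t)^{1+\theta}}\,e^{-cd(x,y)^2/t}
\ls\frac{V(x,r)^\theta}{V(x,d(x,y))^{1+\theta}}.$$
For $\sqrt t<r$, the same estimate follows from the Gaussian bound alone. Hence a
$(p,2)$-atom $a$ on $B$ satisfies
$$P^+a(y)\ls\mu(B)^{1+\theta-1/p}\,V(x,d(x,y))^{-1-\theta},\qquad y\notin2B.$$
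Since $p(1+\theta)>1$, reverse doubling gives
$\int_{M\setminus2B}(P^+a)^p\ls1$. On $2B$ we use H\"older's inequality and the
$L^2$-boundedness of $P^+$. This proves (a).

Conversely, assume (a) and set $\theta\equiv1/p-1$. We shall prove \eqref{3.1} with
an exponent $\theta'>\theta$. Fix an integer $k$ with $2k>n(\theta+2)$. Let $\Phi$
be an even Schwartz function with Fourier transform supported in $[-1,1]$ and
$\Phi(\xi)=1+O(\xi^{2k})$.

Let $a$ be a $(1,\infty)$-atom on $B=B(x,r)$, and set $V_j\equiv\mu(2^jB)$. For
$j\ge1$, let
$$b_j\equiv\Phi(2^jr\sqrt\Delta)a,\qquad S_j\equiv V_{j+1}\|b_j\|_\infty.$$
By finite propagation speed, $b_j$ is $S_j$ times a $(1,\infty)$-atom on
$2^{j+1}B$. Also $\Phi^*a\ge\|b_j\|_\infty$ on $2^{j+1}B\setminus2^jB$. Since
$V_0^{-\theta}a$ is a $(p,2)$-atom, Theorem \ref{t2.2} and (a) give
$$\sum_{j\ge1}(S_jV_{j+1}^\theta)^p\ls\|\Phi^*a\|_p^p\ls V_0^{\theta p}.$$
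So there is an integer $J$, independent of $a$ and $B$, such that
$S_j\le\frac12(V_0/V_{j+1})^\theta$ for some $j\le J$. By \eqref{1.1}, we can fix
$\theta'\in(\theta,\theta+1]$, also independent of $a$ and $B$, such that
\begin{equation}\label{5.21}
S_j\le(V_0/V_{j+1})^{\theta'}\qquad\text{for some }j\le J.
\end{equation}

Fix $x\in M$ and $t=R^2$, and define
$$F(r)\equiv V(x,R)^{1/2}\Big[\frac{V(x,R)}{V(x,r)}\Big]^{\theta'}\sup_a\|P_ta\|_2,$$
where $a$ runs over the $(1,\infty)$-atoms on $B(x,r)$. By the Gaussian bound,
$F(r)\ls1$ for $R<r\le2^{J+1}R$. For $r\le R$ and $j\le J$, the spectral theorem
gives
$$\|P_t(a-b_j)\|_2\ls(r/R)^{2k}V(x,r)^{-1/2}.$$
Together with \eqref{5.21} and \eqref{1.1}, this yields
$$F(r)\le\max_{1\le j\le J}F(2^{j+1}r)+C(r/R)^{2k-n(\theta'+1/2)},\qquad r\le R.$$
The last exponent is positive. By iteration, $F(r)\ls1$ for all $r\le2R$.

Finally, let $r\equiv d(x,z)\le R$. The difference of the Dirac masses at $x$ and
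$z$ is the sum of $\nu_{B(x,r)}-\nu_{B(z,r)}$ and of the telescoping differences of
the $\nu_{B(x,2^{-i}r)}$ and of the $\nu_{B(z,2^{-i}r)}$. Each term is a bounded
multiple of a $(1,\infty)$-atom. Summing by means of reverse doubling, we obtain
$$\|p_t(x,\cdot)-p_t(z,\cdot)\|_2\ls\Big[\frac{V(x,r)}{V(x,R)}\Big]^{\theta'}V(x,R)^{-1/2}.$$
Pairing with $p_t(\cdot,y)$, whose $L^2$ norm is at most a multiple of
$V(y,R)^{-1/2}$, gives \eqref{3.1} at time $2t$ with the exponent $\theta'$. The
remaining case $R<r\le\sqrt2R$ follows from the Gaussian bound. Hence
$\theta(M)\ge\theta'>1/p-1$, and the proof is complete.
\end{proof}

\end{document}
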